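\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\bB}{\mathbf B}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
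\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\eu}{eu}

\title[The elliptic Deligne--Langlands correspondence]
{A short proof of the Deligne--Langlands correspondence for elliptic affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Zhao and Zhong that nilpotent Higgs bundles classify the simple modules of an elliptic affine Hecke algebra at a non-torsion parameter, and that the standard modules have simple tops. The main tool is an idempotent attached to each Higgs field, which we study by means of weights and Poincar\'e duality. Elliptic cohomology and the decomposition theorem are not needed. The proof applies to every connected reductive group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ginzburg, Kapranov, and Vasserot \cite{GKV97} described affine Hecke algebras by conditions on poles and residues. On an elliptic curve $E$, the same conditions define a sheaf of algebras $\cH$, the elliptic affine Hecke algebra. Zhao and Zhong \cite{ZZ22} classified its simple modules at a non-torsion parameter in terms of Higgs bundles on the dual curve. Their theorem is the elliptic counterpart of the classification of Kazhdan and Lusztig \cite{KL87}.

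The proof in \cite{ZZ22} realizes $\cH$ in the equivariant elliptic cohomology of the Steinberg variety, passes to ordinary homology by a bivariant Riemann--Roch theorem, and applies the decomposition theorem. It then establishes a non-vanishing theorem for pairs of commuting semisimple elements, and reaches Higgs bundles through the Narasimhan--Seshadri theorem.

The purpose of this paper is to prove the same classification with less. There are four steps.
\begin{enumerate}
\item A comparison of leading terms identifies each fiber of $\cH$ with a quotient of a convolution algebra in Borel--Moore homology. This replaces elliptic cohomology and Riemann--Roch.
\item To a Higgs field $x$ we attach a single cocharacter. It gives both the purity of the variety of Borel structures and the non-vanishing theorem.
\item To $x$ we also attach an idempotent $e_x$. By Poincar\'e duality, a standard module $\Delta$ at $x$ is generated by any non-zero vector of $e_x\Delta$. Together with the filtration by orbits, this replaces the decomposition theorem.
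\item The translation into Higgs bundles rests on the fact that a non-trivial line bundle of degree zero has no sections.
\end{enumerate}
Besides the formalism of equivariant homology and the structure theory of reductive groups, we use only Deligne's bounds on weights. We use no result of \cite{ZZ22} and no classification theorem for affine or graded Hecke algebras. The odd vanishing theorem for Springer fibers \cite{DLP88} is not needed either.

\subsection{Convolution construction of the fibers}
Let $G$ be a connected complex reductive group with maximal torus $T$, character lattice $\Lambda$, and Weyl group $W$. Let $E$ be a complex elliptic curve and put $\fA=\Hom(\Lambda,E)$. The sheaf $\cH$ lives on $\fA/W\times E$. A point $(a,t)\in\fA\times E$ determines a reductive subgroup $K\subseteq G$, possibly disconnected, and a $K$-variety $Z$ of Steinberg type (\S\ref{subsec:conv}). Let $\fm\subseteq H_K^*(\mathrm{pt})$ be the augmentation ideal.

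\begin{thm}[Theorem~\ref{thm:fiber}]\label{thm:A}
For $t\neq0$, the fiber of $\cH$ at the image of $(a,t)$ is isomorphic to the algebra $H^K_*(Z)/\fm H^K_*(Z)$.
\end{thm}

This takes the place of the global isomorphism \cite[Theorem~1]{ZZ22}, which we neither use nor reprove.

\subsection{Representations at non-torsion points}
For $c\in E=\operatorname{Pic}^0(E^\vee)$, let $\cL_c$ be the corresponding line bundle on $E^\vee$. An $\cL_t^{-1}$-valued \emph{Higgs bundle} consists of a semisimple, semistable $G$-bundle $P$ of degree zero on $E^\vee$ and a section $x$ of $\ad(P)\otimes\cL_t^{-1}$. It is \emph{nilpotent} if all values of $x$ are nilpotent. A \emph{Borel structure} is a degree zero reduction $P'$ of $P$ to a Borel subgroup such that $x$ lies in $\ad(P')\otimes\cL_t^{-1}$. The Borel structures form a variety $\bB_{P,x}$, and $C(P,x)=\pi_0\Aut(P,x)$ acts on its homology.

\begin{thm}[Theorem~\ref{thm:classify} and Proposition~\ref{prop:Higgs}]\label{thm:B}
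Let $t\in E$ be non-torsion, and let $\cH_t$ be the restriction of $\cH$ to $\fA/W\times\{t\}$. Consider the triples $(P,x,\chi)$ in which $(P,x)$ is a nilpotent $\cL_t^{-1}$-valued Higgs bundle and $\chi$ is an irreducible representation of $C(P,x)$ occurring in $H_*(\bB_{P,x})$.
\begin{enumerate}
\item For each triple, the multiplicity space $H_*(\bB_{P,x})_\chi$ is an $\cH_t$-module with a simple top.
\item Taking the top is a bijection from isomorphism classes of triples to isomorphism classes of simple $\cH_t$-modules.
\end{enumerate}
\end{thm}

This is \cite[Theorem~2]{ZZ22}. We write the modules as homology, as is done in \cite[\S7.4]{ZZ22}. The action of the finite group $C(P,x)$ is defined over $\mathbb Q$, so it is self-dual, and cohomology has isomorphic multiplicity spaces. We do not assume that $G$ is simply connected.

\subsection{Relation to earlier work}
Most ingredients have a history. Completion at a central character goes back to Lusztig \cite{Lu89}, and the argument with leading terms is that of \cite[Theorem~2.5]{GKV97}. The computation of $H_*^K(Z)$ is due to Varagnolo and Vasserot \cite{VV11} for quivers, and to Sauter \cite{Sa13} for the identity component of our $K$. Related residue descriptions are given by Cri\c{s}an \cite{Cr26}. In type $A$, a local comparison with quiver Hecke algebras appears in \cite[\S9]{ZZ22}.

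Purity by contraction of a slice is Springer's argument \cite{Sp84}; see also \cite{BJ01}. The filtration by orbits is used in \cite{KL87,Lu88}. The parabolic subalgebra and the union of components in \S\ref{subsec:nonvan} come from \cite[\S7]{KL87} and \cite[\S8.8]{CG97}, as do those of \cite[\S7.3]{ZZ22}.

For graded Hecke algebras, simplicity of the top is due to Lusztig \cite[Theorem~1.15]{Lu02}, and was extended to disconnected groups in \cite{AMS18}. Kato \cite{Ka17} derives it from purity for extension algebras of perverse sheaves. Our argument is closer to those for cellular algebras \cite{GL96,Na14}. Its main point is that the union of components just mentioned has a \emph{smooth} fiber over $x$, so that Poincar\'e duality produces all the operators required (Proposition~\ref{prop:onto}).

\subsection*{Notations}
Varieties are complex and quasi-projective, and group actions are linearized. We write $H_*$ for Borel--Moore homology with complex coefficients, and $H_\Gamma^*$ for $H^*_\Gamma(\mathrm{pt})$. We fix a Borel subgroup $B\supseteq T$ with set of roots $\Sigma^+$, and put $\Sigma(w)=\Sigma^+\cap w(-\Sigma^+)$. The Lie algebras of $G,T,K$ are $\fg,\ft,\fk$, and $\cB$ is the variety of Borel subalgebras of $\fg$. The value of $a\in\fA$ on $\lambda\in\Lambda$ is written $\lambda(a)$.

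\section{Equivariant Borel--Moore homology}

In this section we collect the general facts that we need. All of them are standard.

\subsection{Reminder on convolution}\label{subsec:reminder}
See \cite[\S2.7 and \S8.6]{CG97} for convolution, and \cite{Lu88,EG98} for equivariant homology. Let $K$ be a linear algebraic group and $\mu:M\to V$ a proper $K$-map with $M$ smooth. Put $Z=M\times_VM$. Then $A=H^K_*(Z)$ is an $H_K^*$-algebra under convolution.

For a closed subgroup $\Gamma\subseteq K$ and a $\Gamma$-map $X\to V$, the algebra $A$ acts $H_\Gamma^*$-linearly on $H_*^\Gamma(M\times_VX)$ by convolution in the first factor. The action is compatible with proper push-forward and open restriction in $X$, with restriction of the group, and with induction from $\Gamma$ to $K$. If $X\subseteq V$ is closed, a class $c\in H_*^\Gamma(\mu^{-1}X)$ is a cohomology class on $M$ with support in $\mu^{-1}X$, and
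\begin{equation}\label{eq:conv}
\xi*c=\pr_{1*}(\xi\cap\pr_2^*c).
\end{equation}

For $x\in V$, let $K_x$ be its stabilizer, and put
\[
C_x=\pi_0(K_x),\qquad M_x=\mu^{-1}(x),\qquad H_x=H_*(M_x).
\]
The action of $A$ on $H_x$ commutes with $C_x$, and $\fm=H_K^{>0}$ acts by zero. The \emph{standard modules} are the non-zero spaces $\Delta_{x,\chi}=\Hom_{C_x}(\chi,H_x)$ with $\chi$ irreducible. Up to isomorphism, they depend only on the $K$-orbit of $(x,\chi)$.

We also use the localization theorem \cite{Br00}. For a torus action, push-forward from the fixed locus becomes an isomorphism once the non-zero characters are inverted. At a smooth isolated fixed point $p\in X$, the coefficient of $[p]$ in $g\cap[X]$ is $g|_p/\eu_p(X)$, where $\eu_p(X)$ is the product of the tangent weights.

\subsection{Weights}
By Deligne \cite{De}, the weights of $H^k(X)$ are $\geq k$ if $X$ is smooth, and $\leq k$ if $X$ is projective. For any $X$, the weights of $H_k(X)$ are $\geq-k$. The last bound also holds for $H_k^\Gamma(X)$, which is a homology group of a finite-dimensional Borel construction, suitably shifted and twisted. We call $H_*^\Gamma(X)$ \emph{pure} if $H_k^\Gamma(X)$ has weight $-k$ for every $k$.

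\begin{lemma}\label{lem:weights}
Let a linear algebraic group $\Gamma$ act on $X$.
\begin{enumerate}
\item If $U\subseteq X$ is open and $\Gamma$-stable, and $H_*^\Gamma(U)$ is pure, then $H_*^\Gamma(X)\to H_*^\Gamma(U)$ is onto.
\item If $H_*(X)$ is pure, then $N=H_*^{\Gamma^\circ}(X)$ is pure and free over $H^*_{\Gamma^\circ}$, and $N/H^{>0}_{\Gamma^\circ}N=H_*(X)$. Hence $H_*^\Gamma(X)=N^{\pi_0\Gamma}$ is pure and maps onto $H_*(X)^{\pi_0\Gamma}$.
\item If $H_*(X)$ is pure and $\nu$ is a central cocharacter of $\Gamma$, then $H_*(X)\cong H_*(X^\nu)$ as ungraded $\pi_0\Gamma$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The boundary map $H_k^\Gamma(U)\to H_{k-1}^\Gamma(X\setminus U)$ goes from weight $-k$ to weights $\geq 1-k$. So it is zero.

(2) Let $\Gamma_1\cong\Gm^r$ be a maximal torus of $\Gamma^\circ$. Up to a shift, the forgetful map $H_*^{\Gamma_1}(X)\to H_*(X)$ is the restriction from $X\times\C^r$ to $X\times\Gamma_1$. It is onto by (1). Since $H_*^{\Gamma_1}(X)=H^*_{\Gamma_1}\otimes_{H^*_{\Gamma^\circ}}N$, the map $N\to H_*(X)$ is onto as well. By strictness of the weight filtration, a basis of each $H_k(X)$ lifts to classes of weight $-k$. By Leray--Hirsch, these lifts form a basis of $N$ over $H^*_{\Gamma^\circ}$. Finally, $H^j_{\Gamma^\circ}\subseteq H^j_{\Gamma_1}$ has weight $j$.

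(3) Let $\Gm$ act through $\nu$. By (2), $H_*^{\Gm}(X)$ is free over $H^*_{\Gm}=\C[z]$. A graded $\pi_0\Gamma$-equivariant splitting of the forgetful map identifies it with $\C[z]\otimes H_*(X)$. Now set $z=1$ and apply the localization theorem.
\end{proof}

\section{The elliptic affine Hecke algebra: the local construction}

In this section we fix $a\in\fA$ and $t\in E\setminus\{0\}$, and prove Theorem~\ref{thm:A}. We show that the two algebras involved have the same basis of operators.

\subsection{The residue conditions}
Let $\gamma$ denote the second coordinate on $\fA\times E$. For a root $\al$, consider the divisors $D^\al=\{\al=0\}$ and $D^{\al,\gamma}=\{\al=\gamma\}$. The local sections of $\cH$ are the sums $\sum_{w\in W}f_w\de_w$, where the $f_w$ are rational functions on $\fA\times E$ satisfying the following conditions over the given open subset of $\fA/W\times E$.
\begin{enumerate}
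\item[\textbf{R1}] The poles of $f_w$ are at most simple and lie along the divisors $D^\al$.
\item[\textbf{R2}] The sum $f_w+f_{s_\al w}$ has no pole along $D^\al$.
\item[\textbf{R3}] The function $f_w$ vanishes along $D^{\al,\gamma}$ for $\al\in\Sigma(w)$.
\end{enumerate}
With the product $f\de_w\cdot g\de_v=f\,w(g)\de_{wv}$, this is a coherent sheaf of algebras \cite[\S1 and \S4]{GKV97}. Modules are understood to be coherent. By Nakayama's lemma, a simple module is killed by the maximal ideal of exactly one point. So the simple $\cH_t$-modules are those of the fibers $\cH_{a,t}$, with $a$ running through $\fA/W$.

\subsection{Filtration by length}
Put
\[
S=\bigoplus_{b\in Wa}\C[\ft],\qquad \wh S=\bigoplus_{b\in Wa}\C[[\ft]],\qquad \wt S=\wh S[[\hbar]],
\]
and let $Q,\wh Q,\wt Q$ be their total rings of fractions. The group $W$ acts by $(wf)_{wb}=w(f_b)$ and fixes $\hbar$. For a root $\al$, define $\wt c_\al\in\wt Q$ and $\epsilon_\al\in S$ by
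\[
\big((\wt c_\al)_b,\ (\epsilon_\al)_b\big)=
\begin{cases}
(1/\al,\ 1)&\text{if }\al(b)=0,\\
(\al-\hbar,\ 0)&\text{if }\al(b)=t,\\
(1,\ 0)&\text{otherwise.}
\end{cases}
\]
For a simple root $\al$, put $\wt\tau_\al=\wt c_\al(\de_{s_\al}-\epsilon_\al)\in\wt Q\rtimes W$. For $w\in W$, choose a reduced expression $s_{\al_1}\cdots s_{\al_l}$ and put
\[
\wt\tau_w=\wt\tau_{\al_1}\cdots\wt\tau_{\al_l},\qquad \wt c_w=\prod_{\al\in\Sigma(w)}\wt c_\al .
\]
Setting $\hbar=0$ gives elements $c_\al,c_w\in Q$ and $\tau_\al,\tau_w\in Q\rtimes W$.

Fix a total order $\preceq$ on $W$ in which shorter elements come first. The \emph{leading term} of $\sum f_w\de_w\ne0$ is its last non-zero term.

\begin{lemma}\label{lem:basis}
Let $R\subseteq Q\rtimes W$ be a subring containing $S$ and the $\tau_\al$. Suppose that every leading term $f_w\de_w$ of an element of $R$ has $f_w\in Sc_w$. Then the $\tau_w$ form a basis of $R$ as a left $S$-module. The same holds with tildes throughout.
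\end{lemma}

\begin{proof}
We have $v(c_\al)=c_{v\al}$ and $\Sigma(w)=\{\al_1,s_{\al_1}\al_2,\dots\}$. So $\tau_w$ has leading term $c_w\de_w$, and $c_w$ is a unit of $Q$. This gives linear independence. The leading term of any element of $R$ can be removed by subtracting an element of some $S\tau_w$, and spanning follows by induction.
\end{proof}

\begin{prop}\label{prop:alg}
The completed stalk of $\cH_t$ at $Wa$ is the subring $\bigoplus_w\wh S\tau_w$ of $\wh Q\rtimes W$.
\end{prop}

\begin{proof}
The uniformization $\C\to E$ gives coordinates $(z,\hbar)\mapsto(b+z,t+\hbar)$ near $(b,t)$, where $z\in\ft$. They identify the completion of $\cO_{\fA\times E}$ along $Wa\times\{t\}$ with $\wt S$, compatibly with $W$. The divisor $D^\al$ passes through $(b,t)$ if and only if $\al(b)=0$, and then its equation is $\al$. The divisor $D^{\al,\gamma}$ does so if and only if $\al(b)=t$, and then its equation is $\al-\hbar$.

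Conditions \textbf{R2} and \textbf{R3} define the kernel of an $\cO_{\fA\times E}$-linear map from $\bigoplus_w\cO(\sum_{\al>0}D^\al)$ to a coherent sheaf. Completion is exact. So the completed stalk of $\cH$ is the subring $R\subseteq\wt Q\rtimes W$ defined by \textbf{R1}--\textbf{R3}. By inspection, it contains $\wt S$ and the $\wt\tau_\al$.

Let $f_w\de_w$ be the leading term of an element of $R$. If $\al\in\Sigma^+\setminus\Sigma(w)$, then $s_\al w$ is longer than $w$. Thus $f_{s_\al w}=0$, and $f_w$ has no pole along $D^\al$ by \textbf{R2}. Now \textbf{R1} and \textbf{R3} give $f_w\in\wt S\,\wt c_w$. By Lemma~\ref{lem:basis}, $R=\bigoplus\wt S\,\wt\tau_w$.

All denominators are products of roots, so $\hbar\mapsto0$ is a ring homomorphism on $R$. Its image is $\bigoplus\wh S\tau_w$. Its kernel is $\hbar R$, because the $\tau_w$ are linearly independent over $\wh S$.
\end{proof}

\subsection{The convolution algebra}\label{subsec:conv}
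Let $T_a\subseteq T$ be the intersection of the kernels of all $\lambda\in\Lambda$ with $\lambda(a)=0$. Its character group is the subgroup $a(\Lambda)\subseteq E$, so it defines a grading $\fg=\bigoplus_{c\in E}\fg_c$. Put
\[
K=Z_G(T_a),\qquad V=\fg_t,\qquad \cB^a=\cB^{T_a},\qquad
M=\{(x,\fb)\in V\times\cB^a\mid x\in\fb\}.
\]
From now on, the notation of \S\ref{subsec:reminder} refers to the projection $\mu:M\to V$.

The group $K$ is reductive, $\fk=\fg_0$, and $N_K(T)/T$ is the stabilizer $W_a$ of $a$. For $u\in W$, the group $K\cap uBu^{-1}$ is connected and is a Borel subgroup of $K^\circ$. By conjugacy of maximal tori, each $K^\circ$-orbit on $\cB^a$ contains one of the points $\fb_u=\Lie(uBu^{-1})$, and $\fb_u,\fb_v$ are $K$-conjugate exactly when $W_au=W_av$. So $\cB^a$ is a finite disjoint union of flag varieties of $K^\circ$, and its $K$-orbits are labelled by the points $b=u^{-1}a\in Wa$. The variety $M$ is a vector bundle over $\cB^a$. Since $V^T=0$, its $T$-fixed points are the $p_u=(0,\fb_u)$.

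It follows that
\[
H_*^K(M)\cong H_K^*(M)=H_K^*(\cB^a)=S,
\]
where $f\in S$ restricts at $p_u$ to $u(f_{u^{-1}a})$. With this convention, $f|_{p_{uw}}=(wf)|_{p_u}$ and $H_K^*=S^W$.

\begin{prop}\label{prop:geom}
The action on $S$ identifies $A=H_*^K(Z)$ with the subring $\bigoplus_wS\tau_w$ of $Q\rtimes W$.
\end{prop}

\begin{proof}
Restrict $\xi\in A$ to $T$ and localize, writing $\xi=\sum\xi_{u,v}[p_u,p_v]$ with $\xi_{u,v}\in\C(\ft)$. By \eqref{eq:conv},
\[
(\xi*f)|_{p_u}=\sum_v\eu_{p_u}(M)\,\xi_{u,v}\,f|_{p_v}.
\]
Hence $\xi$ acts on $S$ as
\begin{equation}\label{eq:rho}
\rho(\xi)=\sum_wf_w\de_w,\qquad\text{where}\quad f_w|_{p_u}=\eu_{p_u}(M)\,\xi_{u,uw}.
\end{equation}
The elements $f_w\in Q$ are well defined because $\xi$ is $W_a$-invariant. By linear independence of field automorphisms, an element of $Q\rtimes W$ is determined by its values on $S$. So $\rho$ is a ring homomorphism. We check that it is injective and that Lemma~\ref{lem:basis} applies to its image.

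Let $Z_w\subseteq Z$ be the locus where the two Borel subalgebras have relative position $w$. The first projection $Z_w\to\cB^a$ is a $K$-equivariant fibration. Its fiber is a vector bundle over the $T_a$-fixed locus of a Schubert cell, and this locus is an affine space. So $Z_w$ is smooth, and $H_*^K(Z_w)=S[Z_w]$.

Put $b=u^{-1}a$. The tangent weights of $M$ at $p_u$ are the $u\al$ with $\al<0$ and $\al(b)=0$, together with the $u\al$ with $\al>0$ and $\al(b)=t$. To obtain those of $Z_w$ at $(p_u,p_{uw})$, we add the $u\al$ with $\al\in\Sigma(w)$ and $\al(b)=0$, which move the second Borel subalgebra. We remove the $u\al$ with $\al\in\Sigma(w)$ and $\al(b)=t$, since $x$ must lie in both subalgebras. Therefore
\begin{equation}\label{eq:ratio}
\eu_{p_u}(M)\big/\eu_{(p_u,p_{uw})}(Z_w)=c_w|_{p_u}.
\end{equation}
Given $\xi\neq0$, take the first $w$ such that $\xi$ comes from a class on the closed set $\bigcup_{v\preceq w}Z_v$. That class restricts to $g[Z_w]$ on $Z_w$, and $g\neq0$ by the choice of $w$. By \eqref{eq:rho} and \eqref{eq:ratio}, $\rho(\xi)$ has leading term $gc_w\de_w$. This proves both the injectivity and the condition on leading terms.

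The classes on the diagonal $Z_1$ give $S$. Let $s=s_\al$ be a simple reflection. We claim that $\rho[\overline{Z_s}]=\tau_\al$. Fix $\fb$ in the orbit labelled by $b$, and consider the projective line of type $s$ through $\fb$ in $\cB$. If $\al(b)\neq0$, it has just two $T_a$-fixed points. Then $Z_s$ is closed over this orbit, and we obtain $c_\al\de_s$. If $\al(b)=0$, the line is fixed pointwise, and $V\cap\fb$ is constant along it because $t\neq0$. Then $\overline{Z_s}\to M$ is a $\mathbb P^1$-bundle over this orbit. Its vertical weights are $-u\al$ at $(p_u,p_u)$ and $u\al$ at $(p_u,p_{us})$, and we obtain $\al^{-1}(\de_s-1)$.
\end{proof}

\begin{theorem}\label{thm:fiber}
There is an isomorphism of finite-dimensional algebras $\cH_{a,t}\cong A/\fm A$.
\end{theorem}

\begin{proof}
The complete local ring of $\fA/W$ at $Wa$ is $\wh S^W$, and its maximal ideal is generated by $\fm\subseteq S^W$. Since $S/\fm S=\wh S/\fm\wh S$, the inclusion $\bigoplus S\tau_w\subseteq\bigoplus\wh S\tau_w$ is an isomorphism modulo $\fm$. Apply Propositions~\ref{prop:alg} and~\ref{prop:geom}.
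\end{proof}

\section{Representations at non-torsion points}

In this section we assume that $t$ is non-torsion, and prove Theorem~\ref{thm:B}.

\subsection{A contracting cocharacter}
Given a cocharacter $\nu$, the subscripts $\le0$ and $>0$ will denote the sums of its non-positive and positive weight spaces.

\begin{lemma}\label{lem:nu}
Every $x\in V$ is nilpotent, and there is a cocharacter $\nu:\Gm\to K_x$ such that
\begin{enumerate}
\item $[\fk_{\le0},x]=V_{\le0}$;
\item the centralizer of $\nu$ in $K_x$ maps onto $C_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroup of $E$ generated by $a(\Lambda)$ and $t$ is finitely generated, and $t$ has infinite order. So it has a homomorphism to $\Z$ sending $t$ to a positive even integer $2m$. This defines a cocharacter $\zeta$ of $T_a$, which is central in $K$ and has weight $2m$ on $V$. In particular, $x$ is nilpotent.

We use the theorems of Jacobson--Morozov and Kostant in the following form \cite[\S3]{Ko59}. The neutral elements of the $\mathfrak{sl}_2$-triples through $x$ form the non-empty affine space
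\[
\{h\in[x,\fg]\mid[h,x]=2x\},
\]
and the unipotent group $U$ with Lie algebra $[x,\fg]\cap\ker\ad x$ acts simply transitively on it.

The group $T_a$ rescales $x$, so it normalizes $U$ and acts on this affine space. Being diagonalizable, it has a fixed point $h\in\fk$. By simple transitivity, the fixed points form one orbit of $U\cap K$, which is unipotent and hence connected. Let $\eta$ be the cocharacter of $K$ with derivative $h$, and put $\nu=\zeta\eta^{-m}$. Then $\nu$ fixes $x$. The group $K_x$ permutes the fixed points, so $K_x=(U\cap K)Z_{K_x}(h)$. This proves (2).

On the $j$-eigenspace of $\ad h$, the weight of $\nu$ is $-mj$ in $\fk$ and $m(2-j)$ in $V$. For $j\geq0$, the operator $\ad x$ maps the $j$-eigenspace in $\fg$ onto the $(j+2)$-eigenspace. It is homogeneous of degree $t$ for the grading by $E$. This proves (1).
\end{proof}

\begin{lemma}\label{lem:slice}
For every $x\in V$, the homology $H_x$ is pure. Moreover, every non-empty closed $K$-stable subset $Y\subseteq V$ contains an orbit which is open in $Y$.
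\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nu}(1), $[\fk,x]$ has a $\nu$-stable complement $V'\subseteq V_{>0}$ in $V$. Thus $\nu$ contracts the slice $\cT=x+V'$ to $x$. The action map $K\times\cT\to V$ is smooth at $(1,x)$. By translation and contraction, it is smooth everywhere. Its base change $K\times\mu^{-1}\cT\to M$ is then smooth, so $\mu^{-1}\cT$ is a smooth variety.

The flow of $\nu(\mathbb R_{>0})$ retracts $\mu^{-1}\cT$ onto the preimage of an arbitrarily small ball about $x$. As $\mu$ is proper, restriction is an isomorphism $H^k(\mu^{-1}\cT)\to H^k(M_x)$. The source has weights $\geq k$ and the target has weights $\leq k$. This proves purity.

Now choose $x\in Y$ with an orbit of maximal dimension. The set $K\cT$ is open in $V$, and every orbit in it has $x$ in its closure. By maximality, $Y\cap K\cT=Kx$.
\end{proof}

\subsection{An idempotent and the non-vanishing theorem}\label{subsec:nonvan}
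Fix $x\in V$, with orbit $O=Kx$. Let $M'$ be the union of those connected components of $M$ that $\mu$ maps into $\overline O$. It is $K$-stable, so its diagonal defines an idempotent $e_x\in A$. On each $H_y$, this idempotent is the projection onto $H_*(M'_y)$, where $M'_y=M'\cap M_y$. In particular,
\begin{equation}\label{eq:support}
e_xH_y=0\quad\text{unless}\quad y\in\overline{Kx}.
\end{equation}
Note that $e_xH_x=H_*(M'_x)$ is pure, since $M'_x$ is open and closed in $M_x$.

\begin{prop}\label{prop:nonvan}
Every irreducible $C_x$-module occurring in $H_x$ occurs in $e_xH_x$.
\end{prop}

\begin{proof}
Take $\nu$ as in Lemma~\ref{lem:nu}, and put $L=Z_G(\nu)$ and $\Gamma=L\cap K_x$. By Lemma~\ref{lem:nu}(2), it suffices to compare the two spaces as $\Gamma$-modules.

The map $\fb\mapsto\fb\cap\Lie L$ identifies each connected component of $\cB^\nu$ with the flag variety of $L$, equivariantly for $L$. One of these components is $\{\fb\mid\fb\subseteq\fg_{\le0}\}$. We have $T_a\subseteq L$ and $x\in\Lie L$. Hence $M_x^\nu$ is, as a $\Gamma$-variety, a disjoint union of copies of its open and closed subset
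\[
F=\{(x,\fb)\in M\mid \fb\subseteq\fg_{\le0}\}.
\]

We claim that $F\subseteq M'$. The component of $M$ through $(x,\fb)\in F$ has image $K^\circ(V\cap\fb)\subseteq K^\circ V_{\le0}$. The connected subgroup of $K$ with Lie algebra $\fk_{\le0}$ preserves $V_{\le0}$, and by Lemma~\ref{lem:nu}(1) its orbit through $x$ is dense there. So $V_{\le0}\subseteq\overline O$, which proves the claim.

By Lemma~\ref{lem:weights}(3), $H_x\cong H_*(M_x^\nu)$ is a sum of copies of $H_*(F)$, while $e_xH_x\cong H_*((M'_x)^\nu)$ contains $H_*(F)$.
\end{proof}

\begin{prop}\label{prop:onto}
Every $C_x$-linear map $e_xH_x\to H_x$ is the action of an element of $Ae_x$.
\end{prop}

\begin{proof}
We have $Ae_x=H_*^K(Z')$, where $Z'=M\times_VM'$. Both $M'$ and $Z'$ lie over $\overline O$, so their parts over $O$ are open in them. These parts are
\[
K\times^{K_x}M'_x\qquad\text{and}\qquad K\times^{K_x}(M_x\times M'_x).
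\]
The first is open in $M$, so the projective variety $M'_x$ is smooth. The equivariant homology of the second is $H_*^{K_x}(M_x\times M'_x)$, and $H_*(M_x\times M'_x)$ is pure. By Lemma~\ref{lem:weights}(1) and (2), both maps in
\[
Ae_x\longrightarrow H_*^{K_x}(M_x\times M'_x)\longrightarrow(H_x\otimes e_xH_x)^{C_x}
\]
are onto. Write $\xi\mapsto\xi_x$ for their composite. The intersection pairing of $M'_x$ is perfect and $C_x$-invariant, so it identifies the last space with $\Hom_{C_x}(e_xH_x,H_x)$.

It remains to see that $\xi$ acts as $\xi_x$. Over a small ball $D\subseteq O$ about $x$, the spaces $M'$ and $Z'$ are $D\times M'_x$ and $D\times M_x\times M'_x$, and $\xi$ restricts to $[D]\times\xi_x$. As a cohomology class on $M'$ with support in $M'_x$, an element $c\in H_*(M'_x)$ is the product of the Thom class of $(D,D\setminus\{x\})$ and the Poincar\'e dual of $c$. So \eqref{eq:conv} says that $\xi*c$ is the contraction of $\xi_x$ with $c$.
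\end{proof}

\subsection{Classification of the simple modules}

\begin{theorem}\label{thm:classify}
Each standard module $\Delta_{x,\chi}$ has a simple top $L_{x,\chi}$. Two of these are isomorphic if and only if the pairs $(x,\chi)$ are $K$-conjugate. Every simple $A/\fm A$-module is of this form.
\end{theorem}

\begin{proof}
\emph{The top is simple.} By Proposition~\ref{prop:nonvan}, $e_x\Delta_{x,\chi}\neq0$. By Proposition~\ref{prop:onto}, the action map
\begin{equation}\label{eq:onto}
Ae_x\longrightarrow\bigoplus_\chi\Hom_\C(e_x\Delta_{x,\chi},\Delta_{x,\chi})
\end{equation}
is onto. So any non-zero vector of $e_x\Delta_{x,\chi}$ generates $\Delta_{x,\chi}$. Hence $e_x$ kills every proper submodule. It then kills their sum, which is therefore proper. The quotient $L_{x,\chi}$ by this sum is the top. It is simple, and $e_xL_{x,\chi}\neq0$.

\emph{The tops are distinct.} Suppose $L_{x,\chi}\cong L_{y,\psi}$. Then $e_xH_y\neq0$ and $e_yH_x\neq0$. By \eqref{eq:support} the orbits of $x$ and $y$ coincide, so we may assume $y=x$. If $\psi\neq\chi$, then \eqref{eq:onto} gives an element acting as $e_x$ on $\Delta_{x,\chi}$ and as zero on $\Delta_{x,\psi}$. This contradicts $e_xL_{x,\chi}\neq0$.

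\emph{Every simple module is a top.} Let $L$ be a simple $A/\fm A$-module, and choose a surjection $\phi:A\to L$. As $A/\fm A$ is graded and finite-dimensional, $\phi$ vanishes in all sufficiently low degrees.

Write $Z_Y$ for the part of $Z$ over $Y\subseteq V$. Choose a minimal closed $K$-stable $Y$ such that the composite $H_*^K(Z_Y)\to A\to L$ is non-zero. By Lemma~\ref{lem:slice}, $Y$ has an open orbit $O=Kx$. Put
\[
N=H_*^{K_x^\circ}(M_x\times M_x),\qquad I=H^{>0}_{K_x^\circ}.
\]
By Lemmas~\ref{lem:slice} and~\ref{lem:weights}, $H_*^K(Z_O)\cong N^{C_x}$ is pure, and we have an exact sequence of $A$-modules
\[
H_*^K(Z_{Y\setminus O})\longrightarrow H_*^K(Z_Y)\longrightarrow N^{C_x}\longrightarrow0.
\]
By minimality of $Y$, the map $\phi$ induces a non-zero map $N^{C_x}\to L$. Averaging over $C_x$ extends it to an $A$-linear map $N\to L$. This map still vanishes in low degrees, and hence on $I^jN$ for large $j$. So $L$ is a quotient of $I^jN/I^{j+1}N$ for some $j$. By Lemma~\ref{lem:weights}(2),
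\[
I^jN/I^{j+1}N\cong H_x\otimes H_x\otimes I^j/I^{j+1},
\]
with $A$ acting on the first factor. This is a direct sum of standard modules, so $L$ is a quotient of one of them.
\end{proof}

\subsection{Translation into Higgs bundles}
A point $a\in\fA$ defines a $T$-bundle on $E^\vee$ whose line bundle for the character $\lambda$ is $\cL_{\lambda(a)}$. We trivialize its fiber at the origin, and let $P_a$ be the induced $G$-bundle. A bundle is semisimple if it reduces to $T$. If it is also semistable of degree zero, the weight line bundles of a faithful representation all have degree zero. So the bundles allowed in Theorem~\ref{thm:B} are exactly the $P_a$.

\begin{prop}\label{prop:Higgs}
We have $P_a\cong P_{a'}$ if and only if $a'\in Wa$. Evaluation at the origin gives compatible identifications
\[
\Aut(P_a)=K,\qquad H^0(E^\vee,\ad(P_a)\otimes\cL_t^{-1})=V,\qquad \bB_{P_a,x}=M_x,
\]
and all these Higgs fields are nilpotent.
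\end{prop}

\begin{proof}
The $T$-bundle reduces to $T_a$, since the induced $T/T_a$-bundle is trivial. So for a $T$-variety $X$, each point of $X^{T_a}$ defines a section of the associated bundle. Call such sections \emph{constant}. If $X$ is affine, every section is constant. To see this, embed $X$ in a representation $U$. The associated vector bundle is $\bigoplus_{c}U_c\otimes\cL_c$, and its space of sections is $U_0=U^{T_a}$.

In the same way, $\ad(P_a)\otimes\cL_t^{-1}=\bigoplus_c\fg_c\otimes\cL_{c-t}$ has space of sections $\fg_t=V$. These are nilpotent by Lemma~\ref{lem:nu}.

Next apply the first paragraph to the torus $T\times T$, the point $(a,a')$, and $X=G$. It shows that an isomorphism $P_a\to P_{a'}$ is an element $g\in G$ conjugating the first projection $(T\times T)_{(a,a')}\to T$ into the second. On characters, these projections are $a$ and $a'$. For $a=a'$ the condition says $g\in K$. In general, $T$ and $gTg^{-1}$ are maximal tori of $Z_G(T_{a'})$, so $g$ can be adjusted to normalize $T$. Thus $g$ exists exactly when $a'\in Wa$.

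Finally, a reduction of $P_a$ to $B$ is a section of the associated bundle with fiber $\cB$. Embed $\cB$ in $\mathbb P(U)$ for a representation $U$ of $G$. A degree zero reduction gives a line subbundle of $\bigoplus_{c'}U_{c'}\otimes\cL_{c'}$ isomorphic to some $\cL_c$. This subbundle must be $\ell\otimes\cL_c$ for a line $\ell\subseteq U_c$, so the section is constant. Conversely, a constant section has degree zero, because every character of $T_a$ gives one of the $\cL_c$. So the variety of degree zero reductions is $\cB^a$. The reduction given by $\fb$ contains the Higgs field $x$ exactly when $x\in\fb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose one $a$ in each $W$-orbit on $\fA$. By Proposition~\ref{prop:Higgs}, the isomorphism classes of triples with $P\cong P_a$ are the $K$-orbits of pairs $(x,\chi)$ with $\Delta_{x,\chi}\neq0$, and $H_*(\bB_{P,x})_\chi=\Delta_{x,\chi}$. By Theorem~\ref{thm:fiber}, modules over $\cH_{a,t}$ are modules over $A/\fm A$. Both assertions now follow from Theorem~\ref{thm:classify}.
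\end{proof}

\section{Further remarks}

In this section we add two comments, which are not used above.

\subsection{Disconnected centralizers}
The group $K$ can be disconnected even if $G$ is simply connected, and this is one reason to work equivariantly. Let $G$ be of type $G_2$, and let $a$ be a composite $\Lambda\to\Lambda/2\Lambda\cong E[2]$. Then $K^\circ=T$ and $W_a=\{\pm1\}$. For non-torsion $t$ we have $V=0$, and $M$ consists of $12$ points on which $\pi_0(K)=\Z/2$ acts freely. Theorem~\ref{thm:B} gives two simple modules of dimension $6$. The non-equivariant algebra $H_*(Z)$, on the other hand, is a matrix algebra of size $12$. So the identification of $\cH_{a,t}$ with $H_*(Z)$ in \cite[\S7.4]{ZZ22} must be modified at such points. Theorem~\ref{thm:fiber} is the required modification, and the classification is unaffected.

\subsection{The multiplicity formula}
The character formula of \cite[\S7.4]{ZZ22} is a statement about intersection cohomology, and it follows once the decomposition theorem is admitted. Write $\mu_*\C_M\cong\bigoplus L'_{x,\chi}\otimes IC_{x,\chi}$ in the $K$-equivariant derived category, ignoring shifts. The argument of \cite[\S8.6]{CG97} shows that the non-zero $L'_{x,\chi}$ are distinct simple $A$-modules, with
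\[
[\Delta_{y,\kappa}:L'_{x,\chi}]=\sum_k\dim H^k(i_y^!IC_{x,\chi})_\kappa .
\]
Any composition factor $L'_{z,\psi}$ of $\Delta_{x,\chi}$ other than $L'_{x,\chi}$ has $z\notin\overline{Kx}$. It occurs in $H_z$, so $e_x$ kills it by \eqref{eq:support}. Since $e_xL_{x,\chi}\neq0$, we conclude that $L_{x,\chi}\cong L'_{x,\chi}$. Thus the formula computes the multiplicities of the modules $L_{x,\chi}$.

\end{document}
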